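# The Hayashi–Matsumoto privacy amplification theorem from $\ln t\le t-1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi and Matsumoto bounded the information leaked after two-universal hashing in terms of the Gallager function. We prove their theorem, with the same constant and for arbitrary side information, by taking the expectation of one pointwise inequality. The only analytic fact used is $\ln t\le t-1$. The shortest earlier proof known to us needs three further tools: Jensen's inequality, subadditivity of fractional powers, and Hölder's inequality.

## 1. The theorem

Logarithms are natural. Let $\mathcal L$ and $\mathcal M$ be finite sets, and put $M=|\mathcal M|$. Let $L$ have distribution $P$ on $\mathcal L$. Given $L=\ell$, the eavesdropper's observation $Z$ has density $Q(z|\ell)$ with respect to an arbitrary measure $dz$.

Let $F:\mathcal L\to\mathcal M$ be a random function, independent of $(L,Z)$, that is *two-universal*:
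$$
\Pr[F(k)=F(\ell)]\le 1/M\qquad\text{for all }k\ne\ell .
$$
The density of $Z$ is $q(z)=\sum_\ell P(\ell)Q(z|\ell)$. Where $q(z)>0$, the posterior distribution of $L$ is $p_z(\ell)=P(\ell)Q(z|\ell)/q(z)$.

**Theorem.** For every $0<s<1$,
$$
I(F(L);Z\mid F)\;\le\;\ln M-H(F(L)\mid F,Z)\;\le\;\frac{M^s}{s}\int\Big(\sum_{\ell}\big(P(\ell)Q(z|\ell)\big)^{\frac1{1-s}}\Big)^{1-s}dz. \tag{1}
$$

When $L$ is uniform, the right side of (1) equals
$$
\frac{|\mathcal M|^s\,e^{\bar\phi(s,Q)}}{|\mathcal L|^s\,s},
\qquad\text{where}\qquad
\bar\phi(s,Q)=\ln\int\Big(\frac1{|\mathcal L|}\sum_\ell Q(z|\ell)^{\frac1{1-s}}\Big)^{1-s}dz .
$$
This is exactly the bound in the main theorem of Hayashi and Matsumoto [1, Theorem 7], on which their deterministic construction of wiretap codes rests. They assume that $L$ is uniform, that all fibres of $F$ have equal size, and that $0\le s\le 1/2$. Their bound is $+\infty$ at $s=0$, so (1) contains their theorem in full.

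## 2. Previous results and what is new

Bennett, Brassard, Crépeau and Maurer [2] proved the case $s=1$, and Hayashi [3, Theorem 1] the general case, of
$$
\ln M-H(F(L)\mid F,Z)\le \frac{M^s}{s}\,\mathbb E\big[p_Z(L)^s\big],\qquad 0<s\le1 . \tag{2}
$$
Hölder's inequality takes (2) to the Gallager form (1); see [3, Section IV]. Thus the extra generality of (1) over [1] is already known.

The shortest earlier proof of (2) that we know is the classical case of the argument of Cheng, Gao, Hirche, Huang and Liu [4, Section 3.2], which they trace to Hayashi. They also improve the factor $1/s$. Gour [5] improves it further, to $\sup_{x>0}x^{-s}\ln(1+x)$. Section 4 writes out this route to (1) for comparison.

**What is new is the proof.** To our knowledge, the following argument has not appeared before. The elementary inequality
$$
x+w\le(\tau+w)\max\{1,x/\tau\}
$$
separates the true input's contribution $x$ from the contribution $w$ of the inputs that collide with it. After taking logarithms, $w$ can be bounded linearly, so two-universality applies directly. The Gallager expression then appears as the value of the threshold $\tau$.

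Two ingredients are borrowed. Splitting a hash bin into the true input and the colliding inputs is standard [1–4]. Thresholding large probabilities is familiar from channel resolvability and smoothing [6–8]. For mutual information, the smoothing argument in [3, Section II-B] alters the distribution and then needs a continuity estimate for entropy. Here the threshold acts inside the logarithm, and no such estimate is needed.

## 3. Proof of the theorem

The first inequality in (1) holds because $H(F(L)\mid F)\le\ln M$.

For the second, fix $z$ with $q(z)>0$, condition on $Z=z$, and write $p=p_z$. Then $L$ has distribution $p$ and is independent of $F$, and all expectations are finite sums. Put
$$
X=M\,p(L),\qquad W=M\sum_{\ell\ne L:\;F(\ell)=F(L)}p(\ell).
$$
Given $F$, the probability of the hash value that occurred is $(X+W)/M$. By the definition of entropy and by two-universality,
$$
\Delta_z:=\ln M-H(F(L)\mid F,Z=z)=\mathbb E\ln(X+W),
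$$
$$
\mathbb E W=M\sum_{k\ne\ell}p(k)p(\ell)\Pr[F(k)=F(\ell)]\le1 .
$$

Let $u=s/(1-s)$. For every $\tau>0$,
$$
X+W\le(\tau+W)\max\{1,X/\tau\}, \tag{3}
$$
because the maximum multiplies $\tau$ to at least $X$ and does not decrease $W$. The inequality $\ln t\le t-1$ gives both $\ln(\tau+W)\le\tau+W-1$ and $\ln b=\frac1u\ln b^u\le b^u/u$ for $b>0$. Taking logarithms in (3) therefore yields
$$
\ln(X+W)\;\le\;(W-1)+\tau+\frac{(X/\tau)^u}{u}. \tag{4}
$$

Choose the constant $\tau$ so that $\mathbb E[(X/\tau)^u]=\tau$, that is,
$$
\tau=\big(\mathbb E[X^u]\big)^{\frac1{1+u}}=M^s\Big(\sum_\ell p(\ell)^{\frac1{1-s}}\Big)^{1-s}.
$$
The expectation of (4) gives
$$
\Delta_z\;\le\;\tau+\frac\tau u\;=\;\frac\tau s\;=\;\frac{M^s}{s}\Big(\sum_\ell p_z(\ell)^{\frac1{1-s}}\Big)^{1-s}.
$$
Multiply by $q(z)$ and integrate. Since $q(z)p_z(\ell)=P(\ell)Q(z|\ell)$, this is (1). $\qquad\blacksquare$

## 4. Comparison with earlier proofs

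In the same notation, the shortest proof we can assemble from [3, 4] is
$$
\begin{aligned}
\mathbb E\ln(X+W)
&\le\mathbb E\ln\big(X+\mathbb E[W\mid L]\big)&&\text{(conditional Jensen)}\\
&\le\mathbb E\ln(1+X)&&\text{(two-universality)}\\
&\le\tfrac1s\,\mathbb E\ln(1+X^s)&&\text{(subadditivity of }t^s)\\
&\le\tfrac1s\,\mathbb E[X^s]&&(\ln t\le t-1)\\
&\le\tfrac1s\,\big(\mathbb E[X^u]\big)^{1-s}&&\text{(Hölder).}
\end{aligned}
$$
The third and fourth steps together prove $\ln(1+x)\le x^s/s$. In [4], a sharper form of this is obtained by integrating Young's inequality.

All three proofs use two-universality once and use $\ln t\le t-1$. Their other ingredients are as follows.

| Ingredient | Original proof [1] | Chain above [3, 4] | Section 3 |
|---|---|---|---|
| Convexity of $\bar\phi$ in $s$, and its derivative at $0$ | yes | no | no |
| Jensen's inequality | three times | once | no |
| Subadditivity of fractional powers | twice | once | no |
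| Hölder's inequality | no | once | no |
| Termwise comparison (3) | no | no | once |

The chain above is already short, so the gain over it lies in what has to be proved or quoted. Three concavity arguments are replaced by the termwise comparison (3), at the cost of one parameter $\tau$ fixed by an explicit equation.

Those arguments are not reproved along the way. The intermediate quantities $\mathbb E[W\mid L]$, $\mathbb E\ln(1+X)$ and $\mathbb E[X^s]$ never occur in Section 3. The only moment of $X$ that occurs is the one in the statement of the theorem.

The comparison also explains the restriction $s\le1/2$ in [1]. That proof uses concavity and subadditivity of $t\mapsto t^u$, which require $u\le1$. Inequality (4) holds for every $u>0$.

## 5. Remarks

These remarks are not needed for the theorem.

**Hayashi's bound follows from the same inequality.** Since (4) holds pointwise, $\tau$ may depend on $L$. Taking $\tau=X^s$ gives $(X/\tau)^u=X^s$, so
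$$
\ln(X+W)\le W-1+X^s/s .
$$
Taking expectations and averaging over $z$ proves (2) for $s<1$. For $s=1$, the displayed inequality is $\ln t\le t-1$ itself. So both privacy amplification bounds stated in [1], Proposition 5 and Theorem 7, come from (4) by two choices of $\tau$.

**A smaller constant takes no extra step.** Applying $\ln t\le t-1$ at $t=b^u/e$ gives $\ln b\le b^u/(eu)$, so the last term of (4) may be divided by $e$. With $\tau=(\mathbb E[X^u]/e)^{1-s}$ we again get $\Delta_z\le\tau/s$. Hence (1) holds with its right side multiplied by $e^{s-1}<1$. This is stronger than the bound in [1], though it does not improve on the constant in [5].
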